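\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,text={160true mm,230true mm},centering]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\diam}{Diam}

\begin{document}

\title{A short proof of the uniform entropy estimate for $\cC^{1,\alpha}$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
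Luo and Yang bounded the gap between metric entropy and the entropy of any partition of small diameter, uniformly over $\cC^{1,\alpha}$ diffeomorphisms of bounded norm and measures with one positive Lyapunov exponent. We give a short proof of this estimate, and deduce its version for all invariant measures when $\dim M\le 3$.

The proof has two steps. First, typical orbit segments are shadowed by orbits that start on a few straight lines. Second, separated points on a line are counted by dyadic subdivision. No invariant manifolds, conditional measures or semi-algebraic geometry are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Metric entropy measures how fast a map $f$ creates information along the orbits that are typical for an invariant measure $\mu$. It is a basic question whether it is upper semi-continuous in $\mu$, because a positive answer yields equilibrium states. Newhouse \cite{New89}, using the work of Yomdin \cite{Yom87}, gave a positive answer for $\cC^\infty$ maps. In finite regularity there are counterexamples \cite{Buz14,Mis73}.

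The entropy $h_\mu(f,\cQ)$ of a fixed finite partition is upper semi-continuous at each measure that gives no mass to the boundary of $\cQ$. What has to be controlled is therefore the gap $h_\mu(f)-h_\mu(f,\cQ)$, at a scale that does not depend on $\mu$. For $\cC^{1,\alpha}$ diffeomorphisms, Luo and Yang \cite{LuY25} bounded this gap by the difference between a finite-time expansion rate and the Lyapunov exponent. They derived from this bound results on upper semi-continuity, strong positive recurrence and the dimension of measures. The purpose of this paper is to prove the bound by a short and elementary argument.

\subsection{Statement of the main estimates}

Throughout, $M$ is a smooth compact Riemannian manifold of dimension $d$ without boundary, and $\alpha\in(0,1]$ is fixed. For a diffeomorphism $f$ of $M$, let $\|f\|_{\cC^{1,\alpha}}$ be the largest of the supremum norms and the $\alpha$-H\"older constants of $Df$ and $Df^{-1}$. This number is at least $1$. All partitions are Borel.

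Let $\lambda_1(x)\ge\dots\ge\lambda_d(x)$ be the Lyapunov exponents of $f$, repeated according to multiplicity. For an invariant probability measure $\mu$, put
\[
\lambda^+(\mu,f)=\int\max\{\lambda_1,0\}\dd\mu,\qquad
\lambda^+_\Sigma(\mu,f)=\sum_{l=1}^d\int\max\{\lambda_l,0\}\dd\mu .
\]
The measure $\mu$ has \emph{exactly one positive Lyapunov exponent} if, almost everywhere, $\lambda_1>0$ and $\lambda_l\le0$ for $l\ge2$.

\begin{theoremalph}\label{Thm:A}
Let $\Upsilon\ge1$, $q\in\NN$ and $\eta>0$. There is $\varepsilon=\varepsilon(M,\alpha,\Upsilon,q,\eta)>0$ such that, if
\begin{itemize}
\item $f$ is a diffeomorphism of $M$ with $\|f\|_{\cC^{1,\alpha}}\le\Upsilon$,
\item $\mu$ is an invariant measure of $f$ with exactly one positive Lyapunov exponent,
\item $\cQ$ is a finite partition with $\diam(\cQ)<\varepsilon$,
\end{itemize}
then
\[
h_\mu(f)\le h_\mu(f,\cQ)+\frac1\alpha\Big(\frac1q\int\log\|D_xf^q\|\dd\mu(x)-\lambda^+(\mu,f)\Big)+\eta .
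\]
\end{theoremalph}

In low dimension the assumption on the exponents can be dropped.

\begin{theoremalph}\label{Thm:B}
Suppose that $d\le3$, and let $\Upsilon,q,\eta,\varepsilon,f$ and $\cQ$ be as in Theorem \ref{Thm:A}. Then every invariant measure $\mu$ of $f$ satisfies
\[
h_\mu(f)\le h_\mu(f,\cQ)+\frac1\alpha\Big(\frac1q\int\max_{1\le k\le d}\log^+\|\wedge^kD_xf^q\|\dd\mu(x)-\lambda^+_\Sigma(\mu,f)\Big)+\eta .
\]
\end{theoremalph}

In Theorems A and B of \cite{LuY25}, the last term is $\frac1{\alpha q}+\frac1q\log(2q\Upsilon C_\alpha)$ instead of $\eta$. Both theorems therefore follow from the statements above, with $C_\alpha=1$, on taking $\eta=1/q$. The freedom to choose $\eta$ is not a real gain: it comes from replacing $q$ by a large multiple.

\subsection{Earlier proofs and the present method}

Estimates of this kind originate in the work on symbolic extensions by Downarowicz--Maass \cite{DM09}, Burguet \cite{Bur11,Bur12} and Burguet--Liao \cite{BL21}. The last of these papers is the closest precursor of Theorem \ref{Thm:A}. The proof in \cite{LuY25} disintegrates $\mu$ along Pesin unstable manifolds and applies the Ledrappier--Young theory \cite{LeY85}. It then covers an unstable curve by means of Burguet's reparametrization lemma, and returns to partitions through empirical measures and boundary estimates. Related bounds, also based on unstable manifolds, were obtained by Bai--Lin--Tian \cite{BLT26} and Liao--Tao--Tong--Yang \cite{LTTY26}.

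Our proof consists of two lemmas about a map of Euclidean space.
\begin{itemize}
\item Lemma \ref{Lem:shadow} shadows each typical orbit segment of length $n$ by an orbit that starts on one of $O(\e^{2d\gamma n})$ straight lines, where $\gamma>0$ is arbitrary. The shadowing distance $\e^{-\gamma n}$ absorbs all the non-uniformity of the Oseledets theorem, so a single application of Brouwer's theorem suffices.
\item Lemma \ref{Lem:count} counts separated points on one line. Distortion is measured only from the finitely many points being counted. The induction step is then one application of the triangle inequality, with no Taylor polynomials, B\'ezout bound or Kolmogorov--Landau inequality.
\end{itemize}
Katok's entropy formula joins the two lemmas, for an arbitrary partition of small diameter.

Several of the underlying ideas are not new. Bounding entropy by growth on a family of disks transverse to the non-expanding directions goes back to Newhouse \cite{New88,New89}. The fixed point equation in Lemma \ref{Lem:shadow} is a finite-time Lyapunov--Perron equation. Exponentially small Bowen balls are used to suppress subexponential effects in \cite{BR24}. The straight sets of Lemma \ref{Lem:count} are a variant of Burguet's bounded curves \cite{Bur12,Bur24}, and the number of pieces into which they are cut is the one in his lemma. The final count of words is Rankin's trick from number theory.

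\begin{Remark}[Relationship with \cite{LuY26}]
Luo and Yang have recently extended Theorem \ref{Thm:B} to $\cC^{1,\alpha}$ maps in every dimension, also without Pesin or Yomdin theory. They place a Bowen ball in the $(n+1)d$-dimensional space of orbit segments and estimate the small singular values of the linearized orbit operator. They then cover the ball at smaller scales, passing between the Bowen metric and a mean-square metric. Their statement does not contain Theorem \ref{Thm:A}, since $\max_k\log^+\|\wedge^kD_xf^q\|$ exceeds $\log\|D_xf^q\|$ wherever two singular values are larger than $1$. Conversely, we do not recover their theorem for $d\ge4$, and we do not treat the variant of Theorem \ref{Thm:A} in higher regularity given in \cite[Theorem 2.1]{LuY25}.
\end{Remark}

\section{Entropy estimate for ergodic measures}

This section proves the following estimate, which will be applied to a high iterate of $f$. What matters is that the constant $C$ does not depend on $\Omega$.

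\begin{Theorem}\label{Thm:one-step}
Let $\theta>1/\alpha$. There is a constant $C=C(M,\alpha,\theta)$, and for each $\Omega\ge1$ there is $\varepsilon_\Omega>0$, such that, if
\begin{itemize}
\item $g$ is a diffeomorphism of $M$ with $\|g\|_{\cC^{1,\alpha}}\le\Omega$,
\item $\nu$ is an ergodic measure of $g$ with exactly one positive Lyapunov exponent $\lambda$,
\item $\cQ$ is a finite partition with $\diam(\cQ)<\varepsilon_\Omega$,
\end{itemize}
then
\[
h_\nu(g)\le h_\nu(g,\cQ)+\theta\Big(\int\log\|D_xg\|\dd\nu(x)-\lambda\Big)+C .
\]
\end{Theorem}

We fix such $g$ and $\nu$ for the rest of the section.

\subsection{Preliminaries}

To avoid charts, embed $M$ smoothly in some $\RR^N$. Let $p$ be the nearest point projection from a tubular neighborhood onto $M$. Let $\chi$ be a smooth function, compactly supported in that neighborhood and equal to $1$ near $M$. Define $G:\RR^N\to\RR^N$ by $G=\chi\cdot(g\circ p)$, extended by zero. For $x\in M$ we have $G(x)=g(x)$ and $D_xG=D_xg\circ P_x$, where $P_x$ is the orthogonal projection onto $T_xM$. There is $H=H(M,\alpha,\Omega)\ge1$ such that
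\begin{equation}\label{eq:holder}
\|D_yG-D_zG\|\le H|y-z|^\alpha\qquad(y,z\in\RR^N).
\end{equation}
There is also $c=c(M)\ge1$ such that
\begin{equation}\label{eq:c}
\|D_xG\|\le c\|D_xg\|,\qquad |x-x'|\le c\operatorname{dist}_M(x,x')\qquad(x,x'\in M).
\end{equation}
In this section $\|D_xg\|$ is the Riemannian norm, and all other norms are Euclidean. Put
\[
d_n(y,z)=\max_{0\le j\le n}|G^j(y)-G^j(z)| .
\]
A set is \emph{$(n,\rho)$-separated} if $d_n>\rho$ on all its pairs of distinct points.

Besides Birkhoff's theorem, we use three classical facts. Here $\lambda=\lambda_1>0\ge\lambda_2\ge\dots\ge\lambda_d$ are the exponents of $\nu$.
\begin{itemize}
\item \emph{Oseledets' theorem} \cite{Ose68}. For $\nu$-almost every $x$, there is a basis $u_1,\dots,u_d$ of $T_xM$ such that, as $j\to+\infty$,
\begin{equation}\label{eq:oseledets}
|D_xg^ju_l|=\e^{j\lambda_l+o(j)},\qquad |\det D_xg^j|=\e^{j(\lambda_1+\dots+\lambda_d)+o(j)} .
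\end{equation}
\item \emph{The Shannon--McMillan--Breiman theorem}. Let $\cQ_n(x)$ be the atom of $\bigvee_{j=0}^ng^{-j}\cQ$ that contains $x$. Then $-\frac1n\log\nu(\cQ_n(x))\to h_\nu(g,\cQ)$ for $\nu$-almost every $x$.
\item \emph{Katok's formula} \cite[Theorem 1.1]{Kat80}. Let $\cN(n,\rho)$ be the least number of closed $d_n$-balls of radius $\rho$ in $M$ whose union has measure at least $1/2$. Then
\[
h_\nu(g)=\lim_{\rho\to0}\liminf_{n\to\infty}\frac1n\log\cN(n,\rho).
\]
\end{itemize}

\subsection{Shadowing by orbits that start on straight lines}

Fix $\gamma>0$ and put $r_n=\e^{-\gamma n}$. For each $n$, choose an $r_n^2$-dense subset of $M$ with $O(r_n^{-2d})$ points. Let $\cL_n$ be the family of lines $z+\RR w$, where $z$ is in this subset and $w$ is a vector of the standard basis of $\RR^N$. Thus $\#\cL_n=O(\e^{2d\gamma n})$.

\begin{Lemma}\label{Lem:shadow}
For $\nu$-almost every $x$ and all sufficiently large $n$, some line $z+\RR w$ of $\cL_n$ contains a point $y$ with
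\begin{equation}\label{eq:shadow}
d_n(x,y)\le r_n\qquad\text{and}\qquad |D_yG^nw|\ge\e^{n(\lambda-\gamma)} .
\end{equation}
\end{Lemma}

\begin{proof}
Let $x$ satisfy \eqref{eq:oseledets}. Write $x_j=g^j(x)$, $A_j=D_{x_j}G$ and $A^{j,i}=A_{j-1}\cdots A_i$, with $A^{i,i}={\rm Id}$.

\smallskip
\emph{Step 1: $A^{j,i}$ has rank one, up to a subexponential error.}
Any vector of $T_xM$ outside the span of $u_2,\dots,u_d$ can replace $u_1$ in \eqref{eq:oseledets}. So we may assume that $u_1=P_xw$ for a standard basis vector $w$. Let $(\phi_{j,l})_l$ be the basis dual to $(D_xg^ju_l)_l$, extended to $\RR^N$ by composing with $P_{x_j}$. By Cramer's rule and Hadamard's inequality,
\[
|\phi_{j,l}|\le\frac{\prod_{k\ne l}|D_xg^ju_k|}{|D_xg^ju_1\wedge\dots\wedge D_xg^ju_d|}=\e^{-j\lambda_l+o(j)} .
\]
Put $w_j=A^{j,0}w$ and $\phi_i=\phi_{i,1}$, and write $w_j\phi_i$ for the map $v\mapsto\phi_i(v)w_j$. For $i<j$ we have $w_j=D_xg^ju_1$ and
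\[
A^{j,i}=w_j\phi_i+\sum_{l\ge2}(D_xg^ju_l)\,\phi_{i,l} .
\]
Since $\lambda_l\le0$ for $l\ge2$, there is $K=K(x,n)=\e^{o(n)}$, $K\geq 1$, such that for $0\le i,j\le n$,
\begin{equation}\label{eq:rank-one}
K^{-1}\le\frac{|w_j|}{\e^{j\lambda}}\le K,\qquad
\|w_j\phi_i\|\le K\e^{(j-i)\lambda},\qquad
\|A^{j,i}-w_j\phi_i\|\le K\ \text{ if } i\le j .
\end{equation}
(For $i=j$, the third bound follows from the second after increasing $K$ by $1$.) Write $r=r_n$, and take $n$ so large that
\begin{equation}\label{eq:small}
8(n+1)K^3Hr^\alpha\le1 .
\end{equation}

\emph{Step 2: the point $y$.}
Choose a line $z+\RR w$ of $\cL_n$ with $|z-x|\le r^2$. For $v=(v_0,\dots,v_n)$ with all $|v_j|\le r$, put
\[
\xi_0=z-x,\qquad \xi_{i+1}=G(x_i+v_i)-x_{i+1}-A_iv_i\quad(0\le i<n),\qquad t=-\sum_{i=0}^n\phi_i(\xi_i).
\]
By \eqref{eq:holder}, every $\xi_i$ has norm at most $Hr^{1+\alpha}$. Define $\Phi(v)$ by
\[
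\Phi(v)_j=tw_j+\sum_{i\le j}A^{j,i}\xi_i
=\sum_{i\le j}(A^{j,i}-w_j\phi_i)\xi_i-\sum_{i>j}(w_j\phi_i)\xi_i .
\]
The second expression and \eqref{eq:rank-one} give $|\Phi(v)_j|\le(n+1)KHr^{1+\alpha}\le r$. By Brouwer's theorem, the continuous map $\Phi$ has a fixed point $v$. For this point, the first expression gives $v_0=z-x+tw$ and
\[
v_{j+1}=A_jv_j+\xi_{j+1}=G(x_j+v_j)-x_{j+1}.
\]
Hence $y=z+tw$ satisfies $G^j(y)=x_j+v_j$ for $0\le j\le n$, and $d_n(x,y)\le r$.

\smallskip
\emph{Step 3: the derivative at $y$.}
Put $\widetilde w_j=D_yG^jw$. Then
\[
\widetilde w_j-w_j=\sum_{i<j}A^{j,i+1}\big(D_{G^i(y)}G-A_i\big)\widetilde w_i ,
\]
and $\|A^{j,i+1}\|\le2K\e^{(j-i)\lambda}$ by \eqref{eq:rank-one}. If $|\widetilde w_i|\le2|w_i|$ for all $i<j$, it follows that
\[
|\widetilde w_j-w_j|\le4nK^2Hr^\alpha\e^{j\lambda}\le4nK^3Hr^\alpha|w_j|\le\tfrac12|w_j| .
\]
By induction this holds for all $j\le n$. So $|\widetilde w_n|\ge\e^{n\lambda}/(2K)$, and $2K\le\e^{\gamma n}$ by \eqref{eq:small}.
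\end{proof}

\subsection{Counting separated points on a line}

The next lemma uses no property of $G$ other than \eqref{eq:holder}. We write $\zeta(s)=\sum_{k\ge1}k^{-s}$, which is finite at $s=\alpha\theta>1$.

\begin{Lemma}\label{Lem:count}
Let $\delta,\rho,L>0$, let $x_0,\dots,x_n\in\RR^N$, and let
\[
a_j\ge\max\big\{\|D_{x_j}G\|,\ 4H(6\delta)^\alpha\big\}\qquad(0\le j<n).
\]
Let $S$ be a finite $(n,\rho)$-separated subset of a line $z+\RR w$, where $|w|=1$. Suppose that each $y\in S$ satisfies $|G^j(y)-x_j|\le\delta$ for $0\le j\le n$, and $|D_yG^nw|\ge L$. Then
\[
\#S\le\Big(1+\frac{6\delta}\rho\Big)\big(8^\theta\zeta(\alpha\theta)\big)^n\Big(\frac{a_0\cdots a_{n-1}}L\Big)^\theta .
\]
\end{Lemma}

\begin{proof}
Put $\sigma_j(t)=G^j(z+tw)$, and regard $S$ as a set of parameters $t$. For $t\in S$ and $j<n$, we have $\sigma'_{j+1}(t)\ne0$ and $\|D_{\sigma_j(t)}G\|\le a_j+H\delta^\alpha\le\frac54a_j$. Hence
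\[
b_j(t):=\Big(\frac{2a_j|\sigma'_j(t)|}{|\sigma'_{j+1}(t)|}\Big)^{1/\alpha}>1 .
\]
Call a nonempty set $T\subset S$, with convex hull $I$, \emph{$j$-straight} if it is a singleton or if
\begin{equation}\label{eq:straight}
|\sigma'_j(s)-\sigma'_j(t)|\le\frac12|\sigma'_j(t)|\Big(\frac{|s-t|}{|I|}\Big)^\alpha\qquad(t\in T,\ s\in I).
\end{equation}
This property passes to nonempty subsets. The set $S$, which we may assume nonempty, is $0$-straight because $\sigma_0'$ is constant.

\smallskip
\emph{Step 1: one iteration.}
Let $T$ be $j$-straight with $|I|>0$, and let $t\in T$. The endpoints of $I$ belong to $S$, so their images under $\sigma_j$ are at most $2\delta$ apart. Integrating $\sigma_j'$ over $I$ and using \eqref{eq:straight}, we get $\frac12|I|\,|\sigma'_j(t)|\le2\delta$. Therefore
\begin{equation}\label{eq:lipschitz}
|\sigma'_j(s)|\le\tfrac32|\sigma'_j(t)|\le6\delta/|I|\qquad(s\in I).
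\end{equation}
If $j<n$, then \eqref{eq:holder}, \eqref{eq:straight} and \eqref{eq:lipschitz} give, for $s\in I$,
\begin{align*}
|\sigma'_{j+1}(s)-\sigma'_{j+1}(t)|
&\le\|D_{\sigma_j(t)}G\|\,|\sigma'_j(s)-\sigma'_j(t)|+H|\sigma_j(s)-\sigma_j(t)|^\alpha|\sigma'_j(s)|\\
&\le\Big(\frac58+\frac38\Big)a_j|\sigma'_j(t)|\Big(\frac{|s-t|}{|I|}\Big)^\alpha
=\frac12|\sigma'_{j+1}(t)|\Big(\frac{|s-t|}{|I|/b_j(t)}\Big)^\alpha .
\end{align*}
So a nonempty subset of $T$ is $(j+1)$-straight as soon as its diameter is at most $|I|/b_j(t)$ for each of its points $t$.

\smallskip
\emph{Step 2: labels.}
Number the dyadic subintervals of $I$, giving those of length $2^{-i}|I|$ the numbers $2^i,\dots,2^{i+1}-1$. For $t\in T$, choose $i$ with $b_j(t)\le2^i<2b_j(t)$, and let $k_j(t)$ be the number of a dyadic interval of length $2^{-i}|I|$ that contains $t$. If $T$ is a singleton, put $k_j(t)=1$. In both cases $k_j(t)<4b_j(t)$. By Step 1, the points of $T$ with a given label form a $(j+1)$-straight set.

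Apply this to $S$ with $j=0$, then to each resulting set with $j=1$, and so on. Every $t\in S$ receives a word $(k_0,\dots,k_{n-1})$ of positive integers. The points with a given word form a set that is $j$-straight for every $j\le n$.

\smallskip
\emph{Step 3: the count.}
Let $I$ be the convex hull of the points with a given word. If $|I|>0$, then \eqref{eq:lipschitz} shows that $\sigma_0,\dots,\sigma_n$ are $(6\delta/|I|)$-Lipschitz on $I$. Since $S$ is $(n,\rho)$-separated, at most $1+6\delta/\rho$ points share a word.

The product of the $b_j(t)$ telescopes, so every word that occurs satisfies
\[
k_0\cdots k_{n-1}\le R:=4^n\big(2^na_0\cdots a_{n-1}/L\big)^{1/\alpha}.
\]
The number of such words is at most
\[
\sum_{k_0,\dots,k_{n-1}\ge1}\Big(\frac R{k_0\cdots k_{n-1}}\Big)^{\alpha\theta}
=\zeta(\alpha\theta)^nR^{\alpha\theta}
\le\big(8^\theta\zeta(\alpha\theta)\big)^n\Big(\frac{a_0\cdots a_{n-1}}L\Big)^\theta .\qedhere
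\]
\end{proof}

\subsection{Choice of the constants and end of the proof of Theorem \ref{Thm:one-step}}

Define $\delta$, $\varepsilon_\Omega$ and $C$ by
\[
4H(6\delta)^\alpha=\Omega^{-1},\qquad \varepsilon_\Omega=\frac\delta{2c},\qquad C=\theta\log(8c)+\log\zeta(\alpha\theta).
\]
Let $\diam(\cQ)<\varepsilon_\Omega$, put $\Lambda=\int\log\|D_xg\|\dd\nu(x)$, and fix $\gamma,\rho>0$. Let $Z_n$ be the set of $x\in M$ for which \eqref{eq:shadow} holds for some point $y=y(x)$ on some line of $\cL_n$ (a closed condition on $x$), and for which
\[
\nu(\cQ_n(x))\ge\e^{-n(h_\nu(g,\cQ)+\gamma)},\qquad
\prod_{j=0}^{n-1}\|D_{g^j(x)}g\|\le\e^{n(\Lambda+\gamma)} .
\]
By Lemma \ref{Lem:shadow} and the theorems of Shannon--McMillan--Breiman and Birkhoff, $\nu(Z_n)\to1$. Take $n$ so large that $\nu(Z_n)\ge1/2$ and $r_n\le\min\{\rho,\delta/2\}$.

Let $E$ be a maximal $(n,3\rho)$-separated subset of $Z_n$, so that $\cN(n,3\rho)\le\#E$. The points $y(x)$, $x\in E$, are distinct and form an $(n,\rho)$-separated set. Sort the points $x\in E$ into groups according to the atom $\cQ_n(x)$ and the line chosen for $x$. There are at most $\e^{n(h_\nu(g,\cQ)+\gamma)}\,\#\cL_n$ groups.

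Fix one group and a point $x_0$ in it, and put $x_j=g^j(x_0)$. For every $x$ in the group, \eqref{eq:c} gives
\[
|G^j(y(x))-x_j|\le r_n+c\,\varepsilon_\Omega\le\delta\qquad(0\le j\le n).
\]
Since $\|D_{x_j}g\|\ge\Omega^{-1}$, Lemma \ref{Lem:count} applies to these points $y(x)$, with $a_j=c\|D_{x_j}g\|$ and $L=\e^{n(\lambda-\gamma)}$. Summing over the groups, we obtain
\[
\cN(n,3\rho)\le\e^{n(h_\nu(g,\cQ)+\gamma)}\cdot\#\cL_n\cdot\Big(1+\frac{6\delta}\rho\Big)\e^{nC}\e^{n\theta(\Lambda-\lambda+2\gamma)} .
\]
Katok's formula now gives
\[
h_\nu(g)\le h_\nu(g,\cQ)+\theta(\Lambda-\lambda)+C+(1+2d+2\theta)\gamma .
\]
Letting $\gamma\to0$ proves Theorem \ref{Thm:one-step}. \qed

\section{Proofs of Theorems \ref{Thm:A} and \ref{Thm:B}}

In both proofs we use that metric entropy, and the entropy of a fixed finite partition, are the averages of their values on the ergodic components \cite[Theorem 8.4]{Wal82}.

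\begin{proof}[Proof of Theorem \ref{Thm:A}]
Choose $\theta>1/\alpha$ with $(\theta-1/\alpha)\log\Upsilon\le\eta/2$, and let $C$ be given by Theorem \ref{Thm:one-step}. Choose a multiple $m$ of $q$ with $C/m\le\eta/2$. By the chain rule, $\|f^m\|_{\cC^{1,\alpha}}\le\Omega$ for some $\Omega=\Omega(M,\alpha,\Upsilon,m)$. Put $\varepsilon=\varepsilon_\Omega$, and write
\[
\Delta_k=\frac1k\int\log\|D_xf^k\|\dd\mu(x)-\lambda^+(\mu,f).
\]
Almost every ergodic component of $\mu$ for $g=f^m$ has exactly one positive Lyapunov exponent, and the average of this exponent is $m\lambda^+(\mu,f)$. Integrating Theorem \ref{Thm:one-step} over the components gives
\[
mh_\mu(f)=h_\mu(f^m)\le h_\mu(f^m,\cQ)+\theta m\Delta_m+C .
\]
Now $h_\mu(f^m,\cQ)\le mh_\mu(f,\cQ)$. Since $q$ divides $m$, submultiplicativity of the norm gives $\Delta_m\le\Delta_q\le\log\Upsilon$. Therefore
\[
h_\mu(f)\le h_\mu(f,\cQ)+\theta\Delta_q+\frac Cm\le h_\mu(f,\cQ)+\frac1\alpha\Delta_q+\eta .\qedhere
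\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
We may assume that $\mu$ is ergodic. The bracket in the statement is nonnegative, because $\lambda_1+\dots+\lambda_k\le\frac1q\int\log\|\wedge^kD_xf^q\|\dd\mu$ for each $k$. So we may also assume that $h_\mu(f)>0$. Ruelle's inequality $h_\mu(f)\le\lambda^+_\Sigma(\mu,f)$ \cite{Rue78}, applied to $f$ and to $f^{-1}$, then shows that $\mu$ has a positive and a negative exponent. As $d\le3$, it has exactly one positive exponent or exactly one negative exponent.

In the first case $\lambda^+_\Sigma(\mu,f)=\lambda^+(\mu,f)$, and Theorem \ref{Thm:A} gives the result. In the second case we apply Theorem \ref{Thm:A} to $f^{-1}$, which has the same norm, entropy and partition entropy as $f$. We have $\lambda^+(\mu,f^{-1})=-\lambda_d$ and
\[
\|D_{f^q(x)}f^{-q}\|=\frac{\|\wedge^{d-1}D_xf^q\|}{|\det D_xf^q|},\qquad
\frac1q\int\log|\det D_xf^q|\dd\mu=\lambda^+_\Sigma(\mu,f)+\lambda_d .
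\]
Hence
\[
\frac1q\int\log\|D_xf^{-q}\|\dd\mu-\lambda^+(\mu,f^{-1})
=\frac1q\int\log\|\wedge^{d-1}D_xf^q\|\dd\mu-\lambda^+_\Sigma(\mu,f),
\]
which is at most the bracket in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLT26} X. Bai, W. Lin and X. Tian, On the loss of upper semi-continuity of metric entropy for $C^r$ diffeomorphisms, arXiv:2604.05611 (2026).

\bibitem{BR24} S. Ben Ovadia and F. Rodriguez-Hertz, Neutralized local entropy and dimension bounds for invariant measures, \emph{Int. Math. Res. Not.} (2024).

\bibitem{Bur11} D. Burguet, $\cC^2$ surface diffeomorphisms have symbolic extensions, \emph{Invent. Math.} \textbf{186} (2011), 191--236.

\bibitem{Bur12} D. Burguet, Symbolic extensions in intermediate smoothness on surfaces, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{45} (2012), 337--362.

\bibitem{Bur24} D. Burguet, SRB measures for $\cC^\infty$ surface diffeomorphisms, \emph{Invent. Math.} \textbf{235} (2024), 1019--1062.

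\bibitem{BL21} D. Burguet and G. Liao, Symbolic extensions for 3-dimensional diffeomorphisms, \emph{J. Anal. Math.} \textbf{145} (2021); arXiv:1911.00206.

\bibitem{Buz14} J. Buzzi, $C^r$ surface diffeomorphisms with no maximal entropy measure, \emph{Ergodic Theory Dynam. Systems} \textbf{34} (2014), 1770--1793.

\bibitem{DM09} T. Downarowicz and A. Maass, Smooth interval maps have symbolic extensions: the antarctic theorem, \emph{Invent. Math.} \textbf{176} (2009), 617--636.

\bibitem{Kat80} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{51} (1980), 137--173.

\bibitem{LeY85} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms I, II, \emph{Ann. of Math.} \textbf{122} (1985), 509--574.

\bibitem{LTTY26} G. Liao, H. Tao, Y. Tong and J. Yang, Continuity properties of partial entropy, arXiv:2605.13273 (2026).

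\bibitem{LuY25} C. Luo and D. Yang, Upper semi-continuous properties for $\cC^{1,\alpha}$ diffeomorphisms, arXiv:2504.07746 (2025).

\bibitem{LuY26} C. Luo and D. Yang, Symbolic extension of $\cC^{1,\alpha}$ maps in arbitrary dimensions, arXiv:2608.05701 (2026).

\bibitem{Mis73} M. Misiurewicz, Diffeomorphism without any measure with maximal entropy, \emph{Bull. Acad. Polon. Sci.} \textbf{21} (1973), 903--910.

\bibitem{New88} S. Newhouse, Entropy and volume, \emph{Ergodic Theory Dynam. Systems} \textbf{8}$^*$ (1988), 283--299.

\bibitem{New89} S. Newhouse, Continuity properties of entropy, \emph{Ann. of Math.} \textbf{129} (1989), 215--235.

\bibitem{Ose68} V. I. Oseledets, A multiplicative ergodic theorem: Lyapunov characteristic numbers for dynamical systems, \emph{Trans. Moscow Math. Soc.} \textbf{19} (1968), 197--231.

\bibitem{Rue78} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} \textbf{9} (1978), 83--87.

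\bibitem{Wal82} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Yom87} Y. Yomdin, Volume growth and entropy, \emph{Israel J. Math.} \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
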